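\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Inclusion--exclusion for measurable valuations on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Borel measurable real valuation on the convex bodies of $\R^n$ satisfies the inclusion--exclusion principle, and hence extends to finite unions of convex bodies. This holds in every dimension, with no assumption of continuity, boundedness or invariance. Only the Baire property is used. It follows that the assertion that all real valuations on convex bodies satisfy inclusion--exclusion is consistent with ZF and dependent choice.
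\end{abstract}

\maketitle

\setlength{\parindent}{0pt}\setlength{\parskip}{0.3cm}

\section{Introduction}

Valuations are basic objects of convex and integral geometry, and the inclusion--exclusion principle is the standard tool for computing with them. Let $\mathcal K^n$ be the set of compact convex subsets of $\R^n$. A function $\varphi:\mathcal K^n\to\R$ with $\varphi(\emptyset)=0$ is a valuation if $\varphi(A\cup B)+\varphi(A\cap B)=\varphi(A)+\varphi(B)$ whenever $A\cup B$ is convex. It is fully additive if
\begin{equation}\label{IE}
\varphi(K_1\cup\dots\cup K_m)=\sum_{\emptyset\ne S\subseteq\{1,\dots,m\}}(-1)^{|S|-1}\,\varphi\Big(\bigcap_{i\in S}K_i\Big)
\end{equation}
whenever $K_1,\dots,K_m$ and their union lie in $\mathcal K^n$. Since the union of some of the $K_i$ need not be convex, the usual induction on $m$ is not available. The extension problem asks whether \eqref{IE} holds nevertheless.

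For polytopes it does, by work of Volland \cite{Vol} and of Perles and Sallee \cite{PS}. Groemer \cite{Gro} proved \eqref{IE} for continuous valuations on $\mathcal K^n$, and continuity along decreasing sequences is enough, see \cite[\S~6.2]{Sch}. Many valuations of interest, affine surface area among them, lack even this weaker property. Whether continuity can be dropped is stated as an open question by Ib\'a\~nez-Marcos, Tradacete and Villanueva \cite[\S~2.1]{ITV}, who propose to study valuations by the methods of automatic continuity and have to work around the absence of \eqref{IE}.

In this paper we solve the extension problem for measurable real valuations. Our main result, Theorem~\ref{main}, says that \emph{every Borel measurable valuation $\mathcal K^n\to\R$ is fully additive, for every $n$.} In fact, a hypothesis of Baire measurability suffices. As a consequence, no real valuation violating \eqref{IE} can be constructed from ZF and dependent choice (Corollary~\ref{choice}). We stress that the theorem makes no claim about non-measurable valuations obtained from the full axiom of choice.

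Measurability does not make a valuation continuous in any useful sense, so we cannot approximate by polytopes. What it gives is countable additivity over families of caps that do not see each other. This is an application of a theorem of Christensen \cite{Chr}. The caps of a general convex body do see each other, along its faces, and most of the work goes into this difficulty. We filter valuations by the dimension of the faces on which they depend. Thickening a set into the $k$-dimensional faces produces a valuation one step lower in the filtration. What remains after this thickening is a family of $k$-dimensional problems, and polarity moves these one step down as well. For this reason we work with families of convex sets from the start.

After the preparations in \S~\ref{fields} and \S~\ref{count}, we introduce the filtration in \S~\ref{levels} and the thickening in \S~\ref{collars}. The induction is carried out in \S~\ref{full}. We close with some classes of valuations to which the theorem applies.

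\section{Fields of convex sets and their covers}\label{fields}

Let $P$ be a compact metric space, and give $P\times\R^n$ the sum metric $d$. For $X\subseteq P\times\R^n$, we write $X_p\subseteq\R^n$ for the fibre over $p$, and $X|_E=X\cap(E\times\R^n)$ for $E\subseteq P$. Convex combinations, convex hulls and Minkowski sums are always formed fibrewise. A \emph{field} is a compact subset of $P\times\R^n$ with convex, possibly empty, fibres. The convex hull of a compact set is a field, and we put $X\vee G=\conv(X\cup G)$. Spaces of compact sets carry the Hausdorff metric, with $\emptyset$ as an isolated point.

We often use Carath\'eodory's theorem together with the following remark, which is proved by passing to a limit. All points are taken from a fixed compact set.
\begin{itemize}
\item[($*$)] For every neighbourhood $U$ of a field $Y$, there are $c>0$ and a neighbourhood $U'$ of $Y$ such that every convex combination of $n+1$ points which lies outside $U$ has a summand outside $U'$ of weight at least $c$.
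\end{itemize}

\begin{definition}
A valuation on fields is a real function $\varphi$ with $\varphi(\emptyset)=0$ and $\varphi(A\cup B)+\varphi(A\cap B)=\varphi(A)+\varphi(B)$ whenever $A$, $B$ and $A\cup B$ are fields. It is \emph{regular} if $\varphi\circ g$ has the Baire property for every Borel map $g$ from $\{0,1\}^{\N}$ to the space of fields.
\end{definition}

Borel valuations are regular. We will construct new valuations using finite unions and intersections, convex hulls, Minkowski combinations, projections, level sets of distance functions and closures of countable unions. These are Borel operations on compact sets, so regularity is preserved. \emph{From here until Theorem~\ref{main}, all valuations are assumed to be regular.}

\begin{lemma}\label{ops}
Let $\varphi$ be a valuation and $Y$ a field. Then $X\mapsto\varphi(X\cap Y)$ and $X\mapsto\varphi(X\vee Y)-\varphi(Y)$ are valuations. Moreover, for $e\in\R^n$,
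\begin{equation}\label{seg}
\varphi(X)=\varphi(X+[0,e])+\varphi(X+[-e,0])-\varphi(X+[-e,e]).
\end{equation}
\end{lemma}
\begin{proof}
The first claim is clear. If $A\cup B$ is a field, then $(A\vee Y)\cup(B\vee Y)=(A\cup B)\vee Y$. Also $(A\vee Y)\cap(B\vee Y)=(A\cap B)\vee Y$. This is trivial in a fibre where one of $A$, $B$, $Y$ is empty. In the other fibres, it follows because the support function of the intersection of two convex bodies with convex union is the minimum of their support functions. Finally, $X+[0,e]$ and $X+[-e,0]$ have union $X+[-e,e]$ and intersection $X$.
\end{proof}

The fields form a semilattice under intersection. We extend valuations linearly to its semigroup ring over $\Z$, in which $[\emptyset]=0$. A \emph{cover} is an equation $K=K_1\cup\dots\cup K_m$ between fields. We write $K_S=\bigcap_{i\in S}K_i$ and $K_\emptyset=K$, and we call
\[
\delta=[K]\prod_{i=1}^m\big([K]-[K_i]\big)=\sum_{S\subseteq\{1,\dots,m\}}(-1)^{|S|}[K_S]
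\]
the \emph{defect} of the cover. Thus \eqref{IE} says that $\varphi(\delta)=0$. We will use the classical fact that the Euler characteristic is fully additive on $\mathcal K^n$.

Given $\varphi$ and $\delta$, define a valuation by $\varphi_\delta(X)=\varphi(\delta\cdot[X])$. It vanishes on all subfields of the $K_i$, so that $\varphi_\delta(\delta)=\varphi_\delta(K)=\varphi(\delta)$. Expanding the factors of $\delta$ with $i\notin I$ shows the following.
\begin{itemize}
\item[($**$)] If $X\cap K\subseteq\bigcup_{i\in I}K_i$, then $\delta\cdot[X]$ is an integral combination of the defects of the covers $X\cap K_T=\bigcup_{i\in I}(X\cap K_T\cap K_i)$, where $T\cap I=\emptyset$.
\end{itemize}

The next lemma is due to Groemer \cite{Gro}. We prove it by orthogonalizing the idempotents of a finite semilattice, as in \cite[Lemma~3.1]{LN}.

\begin{lemma}\label{lin}
Let $\mathcal S$ be a family of fields closed under intersection, and suppose that $\varphi$ vanishes on the defect of every cover within $\mathcal S$. If $X_i\in\mathcal S$ and $\sum n_i1_{X_i}=0$, then $\sum n_i\varphi(X_i)=0$.
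\end{lemma}
\begin{proof}
Let $\mathcal L$ be the finite semilattice generated by the $X_i$. For $Y\in\mathcal L$ put $e_Y=[Y]\prod([Y]-[Y'])$, the product being over all $Y'\subsetneq Y$ in $\mathcal L$. Then $[X]=\sum_{Y\subseteq X}e_Y$ for $X\in\mathcal L$. The $e_Y$ correspond to the indicator functions of the disjoint sets $Y\setminus\bigcup Y'$. Hence $\sum n_i[X_i]$ is a combination of those $e_Y$ for which this set is empty, and each of these is zero or a defect.
\end{proof}

We say that a valuation is \emph{supported on} a compact set $C$ if it vanishes on every field disjoint from $C$.

\begin{lemma}\label{local}
If every point outside $C$ has a neighbourhood on whose subfields $\psi$ vanishes, then $\psi$ is supported on $C$. If $\psi$ is supported on $C$ and two fields $X$, $X'$ coincide near $C$, then $\psi(X)=\psi(X')$.
\end{lemma}
\begin{proof}
The fields $X|_E$, with $E\subseteq P$ closed, form a lattice, so inclusion--exclusion holds for them. Use a fine closed cover of $P$, and then cut by finitely many hyperplanes. This gives fields $Q_l$ of arbitrarily small diameter and integers $n_l$ with $\psi(X)=\sum n_l\psi(X\cap Q_l)$ for all $X$ in a given compact set. Both claims follow.
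\end{proof}

\section{From measurability to countable additivity}\label{count}

Regularity enters only through the following result of Christensen \cite{Chr}. We include a short proof.

\begin{lemma}\label{chr}
A finitely additive real function $\mu$ on the subsets of $\N$ which has the Baire property is countably additive.
\end{lemma}
\begin{proof}
Let $\ve>0$. By the Baire property and finite additivity, there is a tail $N\subseteq\N$ such that $\mu(S)$ lies in a fixed interval of length $\ve$ for comeagre many $S\subseteq N$. Fix $T\subseteq N$. Comparing $S$ with $S\triangle T$, we get $|\mu(T)-2\mu(T\cap S)|\le\ve$ for comeagre many $S$. A generic partition of $N$ into three parts consists of three such sets. Adding the three inequalities gives $|\mu(T)|\le3\ve$.
\end{proof}

\begin{lemma}\label{lusin}
Let $\psi$ be a valuation, $X$ a field, and $g$ a Borel map from $P$ to a separable metric space. If $\psi(X|_E)=0$ for every closed $E\subseteq P$ on which $g$ is continuous, then $\psi(X)=0$.
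\end{lemma}
\begin{proof}
By Lusin's theorem, it suffices to show that $\lambda(E)=\psi(X|_E)$ is the restriction of a finite signed Borel measure. As a valuation on a lattice of sets, $\lambda$ extends to a finitely additive function on the algebra $\mathcal A$ generated by the closed sets.

Fix a closed set $F\neq\emptyset$ and put $f=d(\cdot,F)$. Let $R_j$ be disjoint closed subsets of $P\setminus F$ with $\sup_{R_j}f\to0$. Lemma~\ref{chr}, applied to $S\mapsto\lambda(F\cup\bigcup_{j\in S}R_j)-\lambda(F)$, shows that
\[
\lambda\Big(F\cup\bigcup_jR_j\Big)=\lambda(F)+\sum_j\lambda(R_j),
\]
with absolute convergence. This has two consequences. First, the supremum of $|\lambda(R)|$ over closed sets $R\subseteq\{0<f\le\rho\}$ tends to $0$ with $\rho$. Secondly, for closed $G$ we have
\[
\lambda(G\setminus F)=\lim_j\lambda(G\cap\{f\ge1/j\}).
\]
To see this, apply the formula to the rings $G\cap\{1/(j+1)\le f\le1/j\}$ for even $j$, to the same rings for odd $j$, and to the sets $G\cap\{f=1/j\}$.

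Every member of $\mathcal A$ is a finite disjoint union of sets $G\setminus F$, so its value is a limit of values on closed subsets. Hence the variation of $\lambda$ on $\{0<f\le\rho\}$ tends to $0$ with $\rho$. Taking for $F$ a point and using compactness, we see that $\lambda$ has bounded variation. Taking general $F$, we see that the variation is inner regular with respect to closed sets. By Alexandroff's theorem \cite[III.5.13]{DS}, a bounded finitely additive function with this property on a compact space is countably additive.
\end{proof}

Next we turn to caps. For a compact subset $R$ of a field $X$ and $0<t\le1$, let
\[
R(t)=\{(1-s)x+sy: x\in X,\ y\in R,\ t\le s\le1\}.
\]
This set is compact, and $\conv R\subseteq R(\frac1{n+1})$. Given fields $Y_0\subseteq Y\subseteq X$, we say that $Y$ \emph{absorbs} $R$ near $Y_0$ if there are $\ve\in(0,1)$ and a neighbourhood $U$ of $Y_0$ with $(1-\ve)(X\cap U)+\ve R\subseteq Y$.

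\begin{lemma}\label{glue}
Let $Y_0\subseteq Y\subseteq X$ be fields and let $\psi$ be supported on $Y_0$. Suppose that $Y$ absorbs $R(t)$ near $Y_0$ for all compact $R\subseteq X\setminus Y_0$ and all $t$. Then $\psi(X)=\psi(Y)$.
\end{lemma}
\begin{proof}
We may assume $Y_0\ne\emptyset$. We first show that $Y\vee R$ coincides with $Y$ near $Y_0$, for compact $R\subseteq X\setminus Y_0$. Choose $\ve$ and $U$ for the absorption of $\conv R$. Consider $z=(1-w)x+wy$ with $x\in Y$ and $y\in\conv R$ (or $z=y$ and $w=1$). There is $w_0\in(0,\ve]$ such that $x\in U$ whenever $w\le w_0$ and $z$ is close enough to $Y_0$. In that case $z$ lies between $x$ and $(1-\ve)x+\ve y$, hence in $Y$. If $w>w_0$, then $z\in R(\frac{w_0}{n+1})$. This set is absorbed, with some $\ve'$, so $z=(1-\ve')z+\ve'z\in Y$ once $z$ is close enough to $Y_0$.

Put $f=d(\cdot,Y_0)$. By absorption, we can choose numbers $d_1>d_2>\dots\to0$ with $d_1\ge\max_Xf$ such that every segment from $X\cap\{f\ge d_{j+1}\}$ to $X\cap\{f\le d_{j+2}\}$ meets $Y$. Let $R_j=X\cap\{d_{j+1}\le f\le d_j\}$ and $Y_j=Y\vee R_j$. For $|j-l|\ge2$, an open half-space which misses a fibre of $Y$ cannot meet the corresponding fibres of both $R_j$ and $R_l$. By separation, every segment from $Y_j$ to $Y_l$ therefore meets $Y$. So $Y_j\cap Y_l=Y$, and $Y_j\cup Y_l$ is a field. Moreover, $Y_j\to Y$ by ($*$).

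It follows that $X_S=Y\cup\bigcup_{j\in S}Y_j$ is a field for every set $S$ of indices of one parity. For any field $V$, the function $S\mapsto\psi(X_S\cap V)-\psi(Y\cap V)$ is finitely additive and has the Baire property. It vanishes on singletons by the first paragraph and Lemma~\ref{local}. By Lemma~\ref{chr}, it vanishes identically. Since $X=X_{\rm even}\cup X_{\rm odd}$, we obtain
\[
\psi(X)=\psi(X_{\rm even})+\psi(X_{\rm odd})-\psi(X_{\rm even}\cap X_{\rm odd})=\psi(Y)+\psi(Y)-\psi(Y).\qedhere
\]
\end{proof}

\section{The level of a valuation}\label{levels}

Fix a field $K$ and an integer $k\ge0$. Let $M_j$ be the compact set of those points of $K$ which are centres of a $k$-dimensional ball of radius $1/j$ contained in their fibre of $K$. A subset of $K$ is \emph{$k$-deep} if it is contained in some $M_j$. If $R$ is $k$-deep, then so is its closure, and so is the set of all convex combinations in $K$ which give a point of $R$ a weight bounded below by a fixed positive number.

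\begin{definition}
Let $Y\subseteq X\subseteq K$ be fields. We call $X$ a \emph{$k$-extension} of $Y$ if $X\setminus U$ is $k$-deep for every neighbourhood $U$ of $Y$. A valuation $\varphi$ has \emph{level $<k$ in $K$} if $\varphi(X)=\varphi(Y)$ whenever $X$ is a $k$-extension of $Y$.
\end{definition}

Roughly speaking, such a valuation only sees the faces of $K$ of dimension less than $k$. Every valuation has level $<n+1$, because only $\emptyset$ is $(n+1)$-deep. A valuation of level $<0$ vanishes on all subfields of $K$, because these are $0$-extensions of $\emptyset$. From ($*$) we get the following.

\begin{lemma}\label{hull}
Let $Y\subseteq G\subseteq K$, where $Y$ is a field and $G$ is compact. If $G\setminus U$ is $k$-deep for every neighbourhood $U$ of $Y$, then $\conv G$ is a $k$-extension of $Y$.\qed
\end{lemma}

If $X$ is a $k$-extension of $Y$ and $V$ is a subfield of $K$, then $X\cap V$ is a $k$-extension of $Y\cap V$ by compactness, and $X\vee V$ is a $k$-extension of $Y\vee V$ by Lemma~\ref{hull}. So the first two operations of Lemma~\ref{ops}, performed with subfields of $K$, preserve level $<k$. Also, level $<k$ in $K$ implies level $<k$ in every subfield of $K$.

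Call a sequence in $K$ \emph{shallow} if it has no $(k+1)$-deep subsequence. A set fails to be $(k+1)$-deep exactly when it contains a shallow sequence.

\begin{lemma}\label{shallow}
Let $x_i=\sum_{s=1}^N\lambda_{is}a_{is}$ be a shallow sequence of convex combinations in $K$, with $\lambda_{is}\to\lambda_s$ and $a_{is}\to a_s$. Suppose that for some $s$ with $\lambda_s>0$, the points $a_{is}$ are centres of $k$-balls in $K$ of a fixed radius, whose affine hulls converge to a $k$-plane $L$. Then $a_t\in L$ for all $t$ with $\lambda_t>0$, and $L$ does not depend on the choice of $s$ or of the balls.
\end{lemma}
\begin{proof}
We can move $a_{is}$ within its ball, and we can shift a fixed small weight between $a_{is}$ and $a_{it}$ in either direction. If $a_t\notin L$, this gives $(k+1)$-balls of a fixed radius in $K$ centred at $x_i$, for large $i$. The same happens if we move within two sequences of balls whose limiting planes are not parallel. Both contradict shallowness.
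\end{proof}

We now spread a $k$-extension over the space of $k$-planes. Let $k\le n$, let $\Lambda$ be the compact space of affine $k$-planes meeting a closed ball which contains all fibres of $K$, and let $\pi:(P\times\Lambda)\times\R^n\to P\times\R^n$ be the projection.

\begin{proposition}\label{fibre}
Let $X$ be a $k$-extension of $Y\neq\emptyset$ in $K$. There is a field $\wt X$ over $P\times\Lambda$, with $\wt X_{(p,L)}\subseteq L$ and $\pi(\wt X)=X$, which has the following properties.
\begin{enumerate}
\item[(i)] For every neighbourhood $U$ of $Y$ there is $r>0$ such that, if $(p,L,x)\in\wt X$ and $(p,x)\notin U$, the ball in $L$ with centre $x$ and radius $r$ lies in $K_p$.
\item[(ii)] If $\psi$ has level $<k+1$ in $K$, then $A\mapsto\psi(Y\vee\pi(A\cap\wt X))-\psi(Y)$ is a valuation on fields over $P\times\Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
There is a continuous function $r\ge0$ on $X$, with zero set $Y$, such that every $(p,x)\in X$ is the centre of a $k$-ball of radius $r(p,x)$ in $K_p$. Let $\wt X$ be the convex hull of the compact set of all $(p,L,x)$ for which $(p,x)\in X$, $x\in L$, and the ball in $L$ with centre $x$ and radius $r(p,x)$ lies in $K_p$. Then $\pi(\wt X)=X$, and (i) follows from ($*$). Note that $\wt X$ contains the field $\wt Y=\{(p,L,x):x\in Y_p\cap L\}$.

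For (ii) we may replace $A$ by $(A\cap\wt X)\vee\wt Y$, by the proof of Lemma~\ref{ops}. So let $A$, $B$ and $A\cup B$ be fields between $\wt Y$ and $\wt X$, and write $\wh A=\conv\pi(A)$.

Suppose that a shallow sequence in $\wh A$ converges to $(p,x)\notin Y$. We claim that $(p,L,x)\in A$ for some $L$. Write the terms as convex combinations of $n+1$ points of $\pi(A)$, lift these points to $A$, and pass to a subsequence along which all data converge. Some summand with positive limiting weight has its limit outside $Y$. Let $L$ be the limit of its planes. By (i) and Lemma~\ref{shallow}, every summand with positive limiting weight converges to a point $a\in L$. If $(p,a)\in Y$, then $(p,L,a)\in\wt Y\subseteq A$. Otherwise the planes of this summand also converge to $L$, and again $(p,L,a)\in A$. The claim follows by convexity.

If the sequence lies in $\wh A\cap\wh B$, then Lemma~\ref{shallow}, applied to the average of the two representations, shows that the same $L$ works for $A$ and $B$. Hence $\wh A\cap\wh B$ is a $(k+1)$-extension of $\wh{A\cap B}$.

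Now put $Z=\wh{A\cup B}$. The claim, applied to $A\cup B$, shows that $Z\setminus U$ is $(k+1)$-deep for every neighbourhood $U$ of $\wh A\cup\wh B$. Let
\[
A'=\conv\{z\in Z:d(z,\wh A)\le d(z,\wh B)\},
\]
and define $B'$ symmetrically. Then $Z=A'\cup B'$. By Lemma~\ref{hull}, $A'$ and $B'$ are $(k+1)$-extensions of $\wh A$ and $\wh B$, and so $A'\cap B'$ is a $(k+1)$-extension of $\wh A\cap\wh B$. Therefore
\[
\psi(Z)=\psi(A')+\psi(B')-\psi(A'\cap B')=\psi(\wh A)+\psi(\wh B)-\psi(\wh{A\cap B}).\qedhere
\]
\end{proof}

\section{Collars}\label{collars}

In this section $k\le n$, and $\psi$ is a valuation of level $<k+1$ in $K$ which is supported on a non-empty field $C\subseteq K$.

Let $Y$ be a field with $C\subseteq Y\subseteq K$. A \emph{collar} of $Y$ is a $k$-extension $X$ of $Y$ such that for every $j$ there is $\ve>0$ with $(1-\ve)Y+\ve M_j\subseteq X$. The inclusion then holds for all smaller $\ve$, so the intersection of two collars is a collar. By Lemma~\ref{hull}, one collar of $Y$ is
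\[
Y^+=Y\vee\bigcup_{j\ge2}\big((1-\tfrac1j)Y+\tfrac1jM_j\big).
\]
Collecting the summands from $Y$ into a single point, we can write every point of $Y^+$ as
\begin{equation}\label{rep}
(1-w)y+\sum_{s=1}^{n+1}\frac{\lambda_s}{j_s}\,x_s,\qquad y\in Y,\quad x_s\in M_{j_s},\quad\sum_s\lambda_s\le1,\quad w=\sum_s\frac{\lambda_s}{j_s},
\end{equation}
where $\lambda_s\ge0$, $j_s\ge 2$, and terms with $\lambda_s=0$ are omitted. Conversely, all such points lie in $Y^+$.

\begin{lemma}\label{indep}
The valuation $\psi$ takes the same value on all collars of $Y$.
\end{lemma}
\begin{proof}
It suffices to compare collars $X'\subseteq X$. Apply Proposition~\ref{fibre} to $Y\subseteq X$ and to the valuation $\psi(\,\cdot\vee X')-\psi(X')$. For closed $E\subseteq P\times\Lambda$, the resulting valuation takes the value $\psi(X_E)-\psi(X')$ on $\wt X|_E$, where $X_E=X'\vee\pi(\wt X|_E)$. For $E=P\times\Lambda$ we have $X_E=X$. So by Lemma~\ref{lusin}, it is enough to prove $\psi(X_E)=\psi(X')$ when $(p,L)\mapsto Y_p\cap L$ is continuous on $E$.

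Choose $\ve_j\in(0,1)$, tending to $0$, with $(1-\ve_j)Y+\ve_jM_{2j}\subseteq X'$. By continuity and compactness, there are positive $\rho_j\to0$ with the following property: if $(p,L)\in E$, $x\in L$ and $d((p,x),Y)\le\rho_j$, then $x$ is within $\ve_j/2j$ of a point of $Y_p\cap L$. Put
\[
S_j=\{(1-\ve_j)x+\ve_jy:\ x\in X_E,\ d(x,Y)\le\rho_j,\ y\in X_E\cap M_j\},\qquad X''=X'\vee\bigcup_jS_j.
\]
The $S_j$ are compact and accumulate only at $Y$, so $X''$ is a subfield of $X_E$. Near $Y$, it absorbs every $k$-deep compact subset of $X_E$. Since $X_E$ is a $k$-extension of $Y$, Lemma~\ref{glue} with $Y_0=Y$ gives $\psi(X_E)=\psi(X'')$.

It remains to show that $X''$ is a $(k+1)$-extension of $X'$. By Lemma~\ref{hull}, we only have to check that the limit $z$ of a convergent shallow sequence $z_i=(1-\ve_j)x_i+\ve_jy_i$ in a fixed $S_j$ lies in $X'$. We may assume that $x_i\to x$ and $y_i\to y$, in the fibre over $p$, and that $k$-balls in $K$ of radius $1/j$ about the $y_i$ converge to a ball spanning a plane $L$. By Lemma~\ref{shallow}, $x\in L$.

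Suppose $(p,L)\in E$. Then $x=y_0+v$ with $y_0\in Y_p\cap L$ and $|v|\le\ve_j/2j$. The point $y'=y+\ve_j^{-1}(1-\ve_j)v$ lies in $M_{2j}$, so $z=(1-\ve_j)y_0+\ve_jy'\in X'$.

Suppose $(p,L)\notin E$. Write $z_i$ as a convex combination of $n+1$ points of $X'\cup\pi(\wt X|_E)$, and pass to a subsequence along which all data converge. Consider a summand from $\pi(\wt X|_E)$ with positive limiting weight. If its limit were outside $Y$, its planes would converge to $L$, by Proposition~\ref{fibre}(i) and Lemma~\ref{shallow} applied to the average of our two representations of $z_i$. This would force $(p,L)\in E$. So all these limits lie in $Y$, and $z\in X'$.
\end{proof}

Put $\theta(Y)=\psi(Y^+)$ for $C\subseteq Y\subseteq K$. Note that $\theta(K)=\psi(K)$. The point of the construction is that it lowers the level.

\begin{lemma}\label{lower}
The function $X\mapsto\theta((X\cap K)\vee C)-\theta(C)$ is a valuation of level $<k$ in $K$.
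\end{lemma}
\begin{proof}
Let $A$, $B$ and $A\cup B$ be fields between $C$ and $K$. By \eqref{rep}, $(A\cup B)^+=A^+\cup B^+$. Moreover, $A^+\cap B^+$ is a collar of $A\cap B$. So Lemma~\ref{indep} gives the valuation identity for $\theta$, and we can apply the proof of Lemma~\ref{ops}.

Now let $Y$ be a $k$-extension of $Y'\supseteq C$, and let $U$ be a neighbourhood of $Y'$. Each set $(1-\frac1j)Y+\frac1jM_j$ is $k$-deep. For large $j$, a point of this set outside $U$ gives weight at least $\frac12$ to a point of $Y$ outside a fixed smaller neighbourhood of $Y'$. Hence the union of all these sets is $k$-deep outside $U$. By Lemma~\ref{hull}, $Y^+$ is a collar of $Y'$, so $\theta(Y)=\theta(Y')$.
\end{proof}

The statement which we will prove by induction on $k$ is the following.
\begin{itemize}
\item[$(\mathrm A_k)$] For all $P$, $n$ and $K$, every valuation of level $<k$ in $K$ vanishes on the defects of all covers of subfields of $K$.
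\end{itemize}

\begin{proposition}\label{reduce}
Assume $(\mathrm A_k)$. Let $K=K_1\cup\dots\cup K_m$ be a cover with $C=K_1\cap\dots\cap K_m\ne\emptyset$. Let $\psi$ have level $<k+1$ in $K$ and be supported on $C$. Suppose that $\psi$ vanishes on every field which contains $C$ and is covered by fewer than $m$ of the $K_i$. Then $\psi(K)=\psi(C^+)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lower} and $(\mathrm A_k)$, $\theta$ vanishes on the defect of every cover by fields between $C$ and $K$. For $I\subseteq\{1,\dots,m\}$ with complement $J$, put
\[
a_I=\sum_{T\subseteq J}(-1)^{|T|}\theta(K_{I\cup T}).
\]
The sum of all the $a_I$ is $\theta(K)=\psi(K)$. We have $a_\emptyset=0$, and $a_I=\theta(C)=\psi(C^+)$ for $J=\emptyset$. So we have to prove $a_I=0$ when $I$ and $J$ are both non-empty. Fix such an $I$, and put $W=K_I$.

We first construct a field around $W$ which is covered by the $K_i$ with $i\in I$. Let $\Delta>0$ bound the diameters of the fibres of $K$, let $F=\bigcup_{j\in J}K_j$, and set
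\[
\eta(y)=\min\Big\{1,\frac{d(y,F)}{(n+2)\Delta}\Big\},\qquad N=\conv\{(1-t)y+tx:\ y\in W,\ x\in K,\ 0\le t\le\eta(y)\}.
\]
Consider a point $z=\sum_{s=0}^n\lambda_s((1-t_s)y_s+t_sx_s)$ of $N$, numbered so that $\lambda_0t_0$ is the largest of the $\lambda_st_s$. If $\lambda_0t_0=0$, then $z\in W$. Otherwise, $z$ is a convex combination of points of $W$ and of the point
\[
v=\frac{\lambda_0(1-t_0)y_0+\sum_s\lambda_st_sx_s}{\lambda_0(1-t_0)+\sum_s\lambda_st_s}\in K.
\]
The denominator is at least $\lambda_0$, so $|v-y_0|\le(n+1)t_0\Delta<d(y_0,F)$. Hence $v\in K_i$ for some $i\in I$, and since $W\subseteq K_i$, also $z\in K_i$. Thus $N\subseteq\bigcup_{i\in I}K_i$, and $\psi$ vanishes on all fields between $C$ and $N$.

Next, for $j\in J$ let $W_j=\conv\{y\in W:d(y,K_j)=d(y,F)\}$. These fields cover $W$, and $W_j\supseteq W\cap K_j$. Hence $\sum_{T\subseteq J}(-1)^{|T|}\theta(W_T)=0$. It now suffices to show, for $\emptyset\ne T\subseteq J$, that $\theta(Y)=\theta(Y')$, where $Y=W_T$ and $Y'=W\cap K_T$.

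We claim that for every neighbourhood $U$ of $Y'$ there is $c>0$ such that
\begin{equation}\label{inN}
(1-t)y+tx\in N\qquad\text{for }y\in Y\setminus U,\ x\in K,\ 0\le t\le c.
\end{equation}
Indeed, such a point $y$ is at a distance bounded below from $K_j$ for some $j\in T$. Write $y=\sum\lambda_sy_s$ with $y_s\in W$ and $d(y_s,K_j)=d(y_s,F)$. By ($*$), some $\lambda_s\eta(y_s)$ is bounded below by a constant $c>0$. For $t\le c$, combine the term $tx$ with the term $(1-t)\lambda_sy_s$. The relative weight of $x$ is then at most $t/\lambda_s\le\eta(y_s)$, which gives \eqref{inN}.

Let $Z=(Y')^+\vee\overline{Y^+\setminus N}$. Consider a point of $Y^+\setminus N$ outside a given neighbourhood of $Y'$, written as in \eqref{rep}. If $w$ were very small, then $y$ would lie outside a fixed smaller neighbourhood of $Y'$, contradicting \eqref{inN}. So $w$ is bounded below. Then some $\lambda_s/j_s$ is bounded below, and the corresponding $j_s$ is bounded above. Hence these points form a $k$-deep set. By Lemma~\ref{hull}, $Z$ is a collar of $Y'$. Finally, $Y^+=(Y^+\cap N)\cup Z$, and so
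\[
\theta(Y)=\psi(Y^+\cap N)+\psi(Z)-\psi(Z\cap N)=\psi(Z)=\theta(Y').\qedhere
\]
\end{proof}

\section{Full additivity}\label{full}

It remains to show that $\psi(C^+)=0$. We begin with fields in $P\times\R^k$, where $k$-deep points are interior points of fibres and polarity can be used.

\begin{proposition}\label{polar}
Assume $(\mathrm A_k)$, where $k\ge1$. Let $D$ be a field in $P\times\R^k$ whose non-empty fibres have interior points, and let $\varphi$ be a valuation supported on $D$. Then $\varphi$ vanishes on the defect of every cover by fields containing $D$.
\end{proposition}
\begin{proof}
We use induction on the number $m$ of fields in the cover, for all $P$, $D$ and $\varphi$. The case $m=1$ is trivial. Let $\delta$ be the defect of $K=K_1\cup\dots\cup K_m$, and put $C=\bigcap K_i$ and $\psi=\varphi_\delta$. We have to show $\psi(K)=0$.

By Lemma~\ref{lusin}, we may assume that the fibres of $D$ and of all $K_S$ depend continuously on $p$. The set of $p$ with $D_p=\emptyset$ is then open and closed, and it contributes nothing. So we may assume that all $C_p$ have interior points. Translating by their centroids, we arrange that $0$ is an interior point of each $C_p$. By ($**$) and the induction hypothesis, Proposition~\ref{reduce} applies, and $\psi(K)=\psi(C^+)$.

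The fibrewise polars $K_S^\circ$ are subfields of the field $C^\circ$. For any field $V\subseteq C^\circ$, consider the open set
\[
O(V)=\{(p,x):\langle x,u\rangle<1\text{ for all }u\in V_p\}.
\]
Call a field $X\supseteq C$ a \emph{$V$-shell} if $X\setminus C\subseteq O(V)$, and if for every compact $R\subseteq O(V)$ there is $\ve>0$ with $(1-\ve)C+\ve R\subseteq X$. One $V$-shell is
\[
T(V)=C\vee\bigcup_{j\ge2}\big((1-j^{-2})C+j^{-2}R_j\big),
\]
where $R_j$ consists of the $(p,x)$ with $|x|\le j$ at distance at least $1/j$ from the complement of $O(V)$. It is a Borel function of $V$.

All $V$-shells have the same $\psi$-value. Since the intersection of two shells is a shell, it suffices to consider shells $X'\subseteq X$. For compact $R\subseteq X\setminus C$, the set $R(t)$ has a compact neighbourhood $R'$ in $O(V)$. Choose $\ve\in(0,1)$ with $(1-\ve)C+\ve R'\subseteq X'$. By continuity of $C_p$, a point close to $C$ is close to a point of $C$ in its own fibre. Hence $X'$ absorbs $R(t)$ near $C$, and Lemma~\ref{glue} applies.

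Put $\chi(V)=\psi(T(V))-\psi(T(\emptyset))$, and extend $\chi$ to all fields by $\chi(V)=\chi(V\cap C^\circ)$. We check that $\chi$ is a valuation. Let $V_1$, $V_2$ and $V_1\cup V_2$ be subfields of $C^\circ$. Then
\[
O(V_1\cup V_2)=O(V_1)\cap O(V_2),\qquad O(V_1\cap V_2)=O(V_1)\cup O(V_2).
\]
Let $X=T(V_1\cap V_2)$, and let $f_i$ be the distance to the complement of $O(V_i)$, truncated at $1$. Put
\[
X_i=(X\cap T(V_i))\vee\{x\in X:f_i(x)\ge f_{3-i}(x)\}.
\]
Then $X=X_1\cup X_2$, each $X_i$ is a $V_i$-shell, and $X_1\cap X_2$ is a $(V_1\cup V_2)$-shell. This gives the valuation identity.

Moreover, $\chi$ has level $<k$ in $C^\circ$. Let $V$ be a $k$-extension of $V'$, so that $V\setminus V'$ consists of interior points of fibres of $C^\circ$. We show that every $V$-shell is a $V'$-shell. As $O(V)\subseteq O(V')$, it is enough to see that for compact $R\subseteq O(V')$ we have $(1-\ve)C+\ve R\subseteq O(V)$ for some $\ve>0$. Otherwise, there are $\ve_i\to0$ and $c_i\in C$, $x_i\in R$, $u_i\in V$ with $\langle(1-\ve_i)c_i+\ve_ix_i,u_i\rangle\ge1$. Since $\langle c_i,u_i\rangle\le1$, we have $\langle x_i,u_i\rangle\ge1$. In the limit, $\langle c,u\rangle=1$ and $\langle x,u\rangle\ge1$. The first relation shows that $u$ is a boundary point of its fibre of $C^\circ$, so $u\in V'$. The second then contradicts $x\in O(V')$.

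Now $u\in(K_S^\circ)_p$ if and only if $(K_S)_p$ misses the half-space $\{\langle\cdot,u\rangle\ge1+\ve\}$ for all small $\ve>0$. So inclusion--exclusion for the Euler characteristic gives $\sum_S(-1)^{|S|}1_{K_S^\circ}=0$. By $(\mathrm A_k)$ and Lemma~\ref{lin}, we conclude that
\[
\sum_S(-1)^{|S|}\,\psi(T(K_S^\circ))=0.
\]
The set $O(K_S^\circ)$ is the fibrewise interior of $K_S$. For $S\ne\emptyset$, the shell $T(K_S^\circ)$ therefore lies in some $K_i$, and its term vanishes. Since $C^+$ is a $K^\circ$-shell, the remaining term is $\psi(C^+)$. Hence $\psi(K)=\psi(C^+)=0$.
\end{proof}

\begin{corollary}\label{dimk}
Assume $(\mathrm A_k)$. Then every valuation $\varphi$ on fields in $P\times\R^k$ vanishes on all defects.
\end{corollary}
\begin{proof}
For $k=0$ the fields form a lattice, and the claim is clear. For $k\ge1$ we use induction on $m$, with $\delta$, $C$ and $\psi=\varphi_\delta$ as above. A point outside $C$ has a neighbourhood which misses some $K_i$. By ($**$), the induction hypothesis and Lemma~\ref{local}, $\psi$ is supported on $C$.

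Applying \eqref{seg} to the $k$ coordinate vectors gives $\psi(X)=\sum_Qn_Q\psi(X+Q)$, where $Q$ runs over finitely many $k$-dimensional boxes containing $0$. Fix $Q$. The fields $K_S+Q$ all contain $D=C+Q$, and $\psi$ is supported on $D$. Inclusion--exclusion for the Euler characteristic of the sets $(K_S)_p\cap(x-Q)$ gives $\sum_S(-1)^{|S|}1_{K_S+Q}=0$. By Proposition~\ref{polar} and Lemma~\ref{lin}, $\sum_S(-1)^{|S|}\psi(K_S+Q)=0$. Summing over $Q$, we get $\varphi(\delta)=\psi(\delta)=0$.
\end{proof}

\begin{theorem}\label{main}
Every regular valuation on fields vanishes on all defects. In particular, every Borel measurable valuation $\varphi:\mathcal K^n\to\R$ is fully additive.
\end{theorem}
\begin{proof}
Every valuation on fields in $P\times\R^n$ has level $<n+1$, so it suffices to prove $(\mathrm A_k)$ for all $k$. The statement $(\mathrm A_0)$ is trivial. Assume $(\mathrm A_k)$, and let $\varphi$ have level $<k+1$ in some field. If $k>n$, then $\varphi$ also has level $<k$, so assume $k\le n$.

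We use induction on $m$. Let $\delta$ be the defect of a cover $K=K_1\cup\dots\cup K_m$ of a subfield, with $m\ge2$. Put $C=\bigcap K_i$ and $\psi=\varphi_\delta$. Then $\psi$ has level $<k+1$ in $K$. By ($**$) and the induction hypothesis, $\psi(X)=0$ whenever $X\cap K$ is covered by fewer than $m$ of the $K_i$. By Lemma~\ref{local}, $\psi$ is supported on $C$. If $C=\emptyset$, we are done. Otherwise Proposition~\ref{reduce} gives $\varphi(\delta)=\psi(K)=\psi(C^+)$.

Apply Proposition~\ref{fibre} to the $k$-extension $X=C^+$ of $C$. As $\psi(C)=0$, we obtain a valuation
\[
\wt\psi(A)=\psi\big(C\vee\pi(A\cap\wt X)\big)
\]
over $P\times\Lambda$ with $\wt\psi(\wt X)=\psi(C^+)$. The field $\wt X$ is covered by the fields $\wt X\cap\pi^{-1}(K_i)$. Since $C\subseteq K_i$, the valuation $\wt\psi$ vanishes on all subfields of these.

Finally, cover $\Lambda$ by finitely many closed sets, on each of which a fixed coordinate projection $\R^n\to\R^k$ is bijective on every plane. Let $E$ be the product of $P$ with an intersection of some of these sets. The projection identifies the subfields of $\wt X|_E$ with fields in $E\times\R^k$, so Corollary~\ref{dimk} gives $\wt\psi(\wt X|_E)=0$. Inclusion--exclusion over the closed cover of $\Lambda$ now yields $\wt\psi(\wt X)=0$. This proves $(\mathrm A_{k+1})$.

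For the last assertion, take $P$ to be a point.
\end{proof}

Together with Lemma~\ref{lin}, this gives the extension theorem.

\begin{corollary}\label{ext}
Let $\varphi:\mathcal K^n\to\R$ be a Borel measurable valuation. Then $1_K\mapsto\varphi(K)$ extends to a linear functional on the span of the indicator functions of convex bodies. In particular, $\varphi$ has a unique additive extension to the lattice of finite unions of convex bodies.\qed
\end{corollary}

\begin{corollary}\label{choice}
Assume {\rm ZF}, the axiom of dependent choice {\rm DC}, and that every set of reals has the Baire property. Then every valuation $\mathcal K^n\to\R$ is fully additive. Hence, if {\rm ZF} is consistent, the existence of a real valuation violating \eqref{IE} cannot be proved in ${\rm ZF}+{\rm DC}$.
\end{corollary}
\begin{proof}
Under these assumptions every valuation is regular. Our proof uses choice only to select sequences and in the basic theory of category and measure on compact metric spaces, and DC suffices for this. By a theorem of Shelah \cite{She}, the assumptions are consistent if ZF is.
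\end{proof}

\section{Examples}

\subsection{Valuations continuous along decreasing sequences}
For $K\in\mathcal K^n$, let $Q_j(K)$ be the convex hull of the closed dyadic cubes of side $2^{-j}$ which meet $K$. The map $Q_j$ is Borel with countable range, and $Q_j(K)$ decreases to $K$. So a real valuation which is continuous along decreasing sequences is a pointwise limit of Borel functions. Thus Theorem~\ref{main} contains the real-valued case of Groemer's theorem in its $\sigma$-continuous form.

\subsection{Discontinuous valuations}
Corollary~\ref{ext} applies to all semicontinuous valuations, for instance to affine surface area \cite{Lut,Schu}. It also applies to the integer-valued valuations in \cite[\S~3]{IMV} which test whether a point belongs to a body with one exposed face removed. Borel valuations can be far less regular than these. For every Borel function $f$ on $\R$ and every unit vector $u$, the formula $K\mapsto f(h_K(u))$, with $h_K$ the support function, defines a valuation. Such valuations occur in every Baire class.

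\subsection{Vector-valued and Minkowski valuations}
Let $\varphi$ be a valuation with values in a real vector space, and suppose that $\ell\circ\varphi$ is Borel for a separating family of linear functionals $\ell$. Then $\varphi$ is fully additive. This covers weakly measurable valuations with values in spaces of measures or of functions. Passing to support functions, it also covers Borel valuations $\Phi$ whose values are convex bodies under Minkowski addition. With $\Phi(\emptyset)=\{0\}$, every cover then satisfies
\[
\sum_{|S|\text{ even}}\Phi(K_S)=\sum_{|S|\text{ odd}}\Phi(K_S).
\]

The real numbers were used as the group of values in Lemmas~\ref{chr} and~\ref{lusin}.

\begin{question}
Does Theorem~\ref{main} hold for Borel valuations with values in an arbitrary Polish abelian group?
\end{question}

\end{document}
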